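\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\half}{\frac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\aaa}{\mathbf a}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Hybrid Bounds on Twisted L-Functions for Arbitrary Fuchsian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic or Maass cusp form of any real weight on a cofinite Fuchsian group with a cusp, arithmetic or not, and let $\chi$ be a primitive character to any modulus $Q$. For $\half<\sigma<1$ we prove
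\[ L(\sigma+it,f_\chi)\ll Q^{1-\sigma-\delta}(1+|t|)^{\frac23(1-\sigma)+\eps} \]
with an explicit $\delta=\delta(\sigma)>0$. This is subconvex in $Q$ and, at the same time, of Weyl strength in $t$. For every subgroup of finite index in the modular group, we also obtain the Weyl bound in the full conductor on the critical line when $|t|\ge Q^2$. The proofs use no Hecke operators and no amplifier. They rest on the polynomial divergence of horocycles.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Hybrid Bounds}
Let $f$ be a cusp form with normalized Fourier coefficients $A(n)$, and let $\chi$ be a primitive Dirichlet character mod $Q$. Write $s=\sigma+it$ and $T=1+|t|$. We study the size of
\[ L(s,f_\chi)=\sum_{n\ge1}A(n)\chi(n)n^{-s} \]
as $Q$ and $T$ grow together. The bound to beat is the convexity bound
\[ L(s,f_\chi)\ll (QT)^{1-\sigma+\eps}. \]
We first recall what is known for congruence groups, where one takes $\sigma=\half$.

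In the $t$-aspect, Good \cite{Good82} reached the Weyl bound $T^{\frac13+\eps}$. Its counterpart to the right of the critical line is $T^{\frac23(1-\sigma)+\eps}$. For the full modular group, Holowinsky, Munshi, Sharma and Streipel \cite{HMSS} have recently lowered $\frac13$ slightly.

In the $Q$-aspect, convexity was broken by Duke, Friedlander and Iwaniec \cite{DFI}. The Burgess bound $Q^{\frac38+\eps}$ is due to Bykovskii \cite{Byk} and to Blomer and Harcos \cite{BH}. Fouvry, Kowalski and Michel \cite{FKM} extended it to twists by trace functions. K\i ral \cite{Kiral} obtained subconvexity in half-integral weight, where there is no Euler product.

Hybrid bounds were found by Blomer and Harcos \cite{BH}, Munshi \cite{Munshi} and Wu \cite{Wu}, and Yang \cite{Yang} proved $(QT)^{\frac38+\eps}$. Kuan \cite{Kuan} sought to save in $Q$ without giving up Good's exponent in $t$. He proved
\[ L(\tfrac12+it,f_\chi)\ll Q^{\frac38+\frac\theta4+\eps}\,T^{\frac1{3-2\theta}+\eps}, \]
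where $\theta$ is an exponent toward the Ramanujan conjecture.

For $\sigma>\half$ the convexity bound needs only the boundedness of $f$, so it holds on every Fuchsian group. One may therefore ask whether subconvexity is an arithmetic phenomenon at all. Archimedean oscillation is known to give savings on general groups; see Good \cite{Good81} and Flaminio, Forni and Tanis \cite{FFT}. The $Q$-aspect arguments above, however, all use the arithmetic of the group. An amplifier, for instance, needs Hecke operators or a lattice on which $f(l_1z)$ and $f(l_2z)$ are both automorphic. A nonarithmetic group has a discrete commensurator, and so provides neither.

We show that a bound of the shape sought by Kuan nevertheless holds on every group. Let $f$ be a holomorphic or Maass cusp form, of any real weight and unitary multiplier system, on a cofinite Fuchsian group $\Gamma$. We assume that $\infty$ is a cusp of width one and that $f(z+1)=f(z)$. Put
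\[ \kappa=\tfrac1{48}\ \text{ if $Q$ is cube-free},\qquad \kappa=\tfrac1{720}\ \text{ otherwise}. \]
In this generality $L(s,f_\chi)$ extends to $\sigma>\half$. No further continuation is known, since the points $m/Q$ need not be cusps.

\begin{theorem}\label{thm_main}
For $\half<\sigma<1$, every $t\in\R$ and every primitive $\chi$ mod $Q$,
\[ L(\sigma+it,f_\chi)\ll Q^{1-\sigma-\delta+\eps}\,T^{\frac23(1-\sigma)+\eps},\qquad
\delta=\frac\kappa3\min(1-\sigma,\,2\sigma-1). \]
The implied constant depends only on $f$, $\sigma$ and $\eps$.
\end{theorem}

The underlying estimates allow an arbitrary additive twist.

\begin{theorem}\label{thm_sums}
Uniformly for $1\le x\le QT$ and $\alpha\in\R$,
\[ \sum_{n\le x}A(n)\chi(n)n^{-it}e(n\alpha)\ll x^{\half}(QT)^\eps
\min\Big(Q^{\half-\kappa}T^{\frac34},\ (QT)^{\frac13}+Q^{\half}T^{\frac14}\Big). \]
In particular the sum is $O\big(x^{\half}Q^{\half-\frac\kappa6+\eps}T^{\frac13+\eps}\big)$.
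\end{theorem}

For noncongruence subgroups of the modular group we also reach the critical line.

\begin{theorem}\label{thm_line}
Suppose that $\Gamma$ is a subgroup of finite index in $\SL_2(\Z)$, rescaled so that $\infty$ has width one. Then $L(s,f_\chi)$ is entire, and
\[ L(\tfrac12+it,f_\chi)\ll (QT)^\eps\Big((QT)^{\frac13}+Q^{\half}T^{\frac14}\Big). \]
This is the Weyl bound when $T\ge Q^2$.
\end{theorem}

\begin{remark}
The gain here is in the class of groups. For congruence groups our $Q$-exponents are weaker than those quoted above, and the Weyl bound for all twists is not proved. For bounded $t$, Theorem \ref{thm_line} gives only the convexity bound.
\end{remark}

Both savings come from one fact: up to a fixed precision, a compact part of $\Gamma\backslash\SL_2(\R)$ carries only about $H^3$ different horocycle segments of length $H$. By Weil's bound, the values of $\chi$ on most short intervals cannot correlate with so few patterns. This gives the saving in $Q$. On the other hand, a long arc must repeat the same segments many times, and we show that it meets them at different frequencies. Plancherel's theorem then gives the saving in $t$.

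\subsection{Structure of this paper}
In section \ref{sec:prep} we express our sums through the lift of $f$ to the group and collect some estimates. Section \ref{sec:Q} treats the $Q$-aspect (proposition \ref{prop_Q}).

In section \ref{sec:setup} we reduce the $t$-aspect to counting the close returns of certain arcs (proposition \ref{prop_reduce}). The counting is done in section \ref{sec:count}, first for one arc and then for all $Q$ arcs together (propositions \ref{prop_one}, \ref{prop_all} and \ref{prop_mod}).

The last section combines these bounds to prove the three theorems.

\section*{Acknowledgements}
Several ideas are borrowed. Using high moments to obtain orthogonality to systems of low complexity is Sarnak's argument that Chowla's conjecture implies M\"obius disjointness \cite{Sarnak}. The exponent $3$ is the slow entropy of the horocycle flow; see \cite{KVW}. Lemma \ref{lem_moment} is Burgess's mean value estimate \cite{Burgess}, with a weak version added for arbitrary moduli. Smoothing along short horocycles before applying Cauchy's inequality follows Venkatesh \cite{Venk}. Rescaled boxes and close returns were used for linear twists of horocycle integrals in \cite{FFT}.

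\section{Preparations}\label{sec:prep}
Let $G=\SL_2(\R)$, $X=\Gamma\backslash G$, $e(z)=e^{2\pi iz}$, and
\[ \nn(u)=\mat1u01,\qquad \aaa(y)=\mat{y^{1/2}}00{y^{-1/2}},\qquad \bar\nn(w)=\mat10w1. \]
We take $-1\in\Gamma$, so that the stabilizer $\Gamma_\infty$ is generated by $\pm\nn(1)$. We write $\|g\|$ for the Euclidean norm of a matrix. Implied constants may depend on $f$, $\eps$ and fixed test functions. The value of $\eps$ may change from line to line.

\subsection{The cusp form as a function on the group}
Let $\sigma_{\mathfrak a}$ run over scaling matrices for the cusps. The height of $g\in G$ is
\[ \hgt(g)=\max\Big(1,\ \max_{\mathfrak a}\max_{\gamma\in\Gamma}\im\sigma_{\mathfrak a}^{-1}\gamma g i\Big). \]
The form $f$ lifts to a smooth function $\Phi$ on the universal cover of $G$. It transforms on the left by a unitary character of the preimage of $\Gamma$. The three subgroups above lift canonically. If $F$ is obtained from $\Phi$ by right translations, left-invariant derivatives and linear operations, then $|F|$ is a function on $X$.

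We use only two properties of $\Phi$. First, for each left-invariant differential operator $\mathcal D$ and each $B\ge0$,
\begin{equation}\label{eq_decay}
\mathcal D\Phi(g)\ll_{\mathcal D,B}\hgt(g)^{-B}.
\end{equation}
Second,
\begin{equation}\label{eq_fourier}
\Phi(\nn(x)\aaa(y))=\sum_{n\ne0}A(n)|n|^{-\half}W(ny)e(nx).
\end{equation}
For a holomorphic form $f=\sum A(n)n^{\frac{k-1}2}e(nz)$ we have $W(\xi)=\xi^{k/2}e^{-2\pi\xi}$ for $\xi>0$. For a Maass form, $W$ is a Whittaker function, and \eqref{eq_fourier} defines $A(n)$. In either case $W(\xi)\neq0$ for large $\xi$. Replacing $\Phi(g)$ by $\Phi(g\aaa(y_0))$, we may assume that $W$ has no zero in $[\frac18,8]$. Parseval's identity then gives $\sum_{n\le x}|A(n)|^2\ll x$.

Fix a smooth real function $\omega$ supported in $[\half,2]$. For $N\ge1$ define
\[ S(N,\alpha)=\sum_{n\ge1}\frac{A(n)}{\sqrt n}\Big(\frac nN\Big)^{-it}e(n\alpha)\,\omega\Big(\frac nN\Big), \]
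and let $S_\chi(N,\alpha)$ be the same sum with the extra factor $\chi(n)$. Since $\chi$ is primitive,
\begin{equation}\label{eq_gauss}
|S_\chi(N,\alpha)|=Q^{-\half}\Big|\sum_{m\,(Q)}\bar\chi(m)\,S\Big(N,\alpha+\frac mQ\Big)\Big|.
\end{equation}
By \eqref{eq_fourier} and Fourier inversion,
\begin{equation}\label{eq_horo}
S(N,\alpha)=\int_\R\Phi\Big(\nn\Big(\alpha+\frac uN\Big)\aaa\Big(\frac1N\Big)\Big)K_t(u)\,du,\quad
K_t(u)=\int\frac{\omega(\xi)\xi^{-it}}{W(\xi)}e(-\xi u)\,d\xi.
\end{equation}
Cauchy's inequality and Plancherel's theorem give
\[ \|K_t\|_1^2\ll T\int\Big(1+\frac{u^2}{T^2}\Big)|K_t(u)|^2\,du\ll T\|\omega\|_{C^1}^2. \]
We therefore have the trivial bounds
\begin{equation}\label{eq_trivial}
S(N,\alpha)\ll T^{\half}\|\omega\|_{C^1},\qquad S_\chi(N,\alpha)\ll N^{\half}.
\end{equation}
The first of them remains valid for complex $\omega$ supported in $[\frac18,8]$.

\subsection{Some geometric information}
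The following facts are standard:
\begin{equation}\label{eq_height}
\|g'\|^{-2}\le\frac{\hgt(gg')}{\hgt(g)}\le\|g'\|^2,\qquad
\operatorname{vol}\{x\in X:\hgt(x)\ge Y\}\ll Y^{-1}.
\end{equation}
We also quote two counting results from \cite[Proposition 2.8 and Lemma 2.10]{Iwaniec}. For $C,y>0$ and $\im z>0$, with $c$ denoting the lower left entry,
\begin{align}
\#\{\gamma\in\Gamma_\infty\backslash\Gamma/\Gamma_\infty:0<|c|\le C\}&\ll C^2,\label{eq_double}\\
\#\{\gamma\in\Gamma_\infty\backslash\Gamma:\im\gamma z>y\}&\ll1+y^{-1}.\label{eq_single}
\end{align}
The same bounds hold at every cusp.

\begin{lemma}\label{lem_lattice}
Fix $C\ge1$. For $g\in G$ and $\rho>0$, the number of $\gamma=\mat abcd\in g^{-1}\Gamma g$ with $|b|+|c|\le\rho$ and $\|\gamma\|\le C(1+\rho)$ is
\[ O_C\big(1+\rho^2+\rho\hgt(g)\big). \]
\end{lemma}

\begin{proof}
After translating by $\Gamma$ and conjugating by a scaling matrix, we may assume that $g=\nn(x)\aaa(Y)k$ with $k\in\operatorname{SO}(2)$ and $Y\asymp\hgt(g)$, and that $z=gi$ is the highest point of its orbit. For $\gamma_0\in\Gamma$ and $y=\im\gamma_0z$ we have
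\begin{equation}\label{eq_norm}
\|g^{-1}\gamma_0g\|^2=2+\frac{|z-\gamma_0z|^2}{Yy}\ge\frac Yy.
\end{equation}

Let $\rho\ge1$. Then $Y\rho^{-2}\ll y\le Y$, and each coset $\Gamma_\infty\gamma_0$ contains $O(\rho\sqrt{Yy})$ of the elements counted. By \eqref{eq_single} the total is
\[ \ll\sum_{y\text{ dyadic}}(1+y^{-1})\rho\sqrt{Yy}\ll\rho Y+\rho^2. \]

Let $\rho<1$. If $Y$ is bounded, use the case $\rho=1$. Otherwise note that $y\ll Y^{-1}$ for $\gamma_0\notin\Gamma_\infty$, so that \eqref{eq_norm} excludes such $\gamma_0$ once $Y$ is large. What remains is $\gamma=\pm k^{-1}\nn(j/Y)k$ with $j\in\Z$. For this matrix $|b-c|=|j|/Y$, so $|j|\le\rho Y$.
\end{proof}

\subsection{Two further estimates}
Let $E=\mat0100$, $D=\mat{1/2}00{-1/2}$ and $\bar E=\mat0010$. For $H\ge1$ put
\[ b_H(x)=\nn(x_1)\,\aaa(e^{x_2/H})\,\bar\nn(x_3/H^2),\qquad B_H=b_H([0,1]^3). \]
On this box, Haar measure is comparable to $H^{-3}dx$. The next lemma makes precise the count of $H^3$ horocycle segments.

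\begin{lemma}\label{lem_sobolev}
Let $\mu$ be a complex measure on $\R$ with finite sixth absolute moment, and set
\[ F(g)=\int\Phi(g\nn(v))\,d\mu(v),\qquad
F^*(g)=\sum_{j=0}^6\sum_{\mathcal D}\Big|\int\Big(\frac vH\Big)^j(\mathcal D\Phi)(g\nn(v))\,d\mu(v)\Big|, \]
where $\mathcal D$ runs over the monomials of degree at most $3$ in $E,D,\bar E$. Then, with an absolute constant,
\[ |F(g)|\ll H^3\int_{B_H}F^*(gb)\,db. \]
\end{lemma}

\begin{proof}
Put $Z_1=E$, $Z_2=D/H$ and $Z_3=\bar E/H^2$, so that $b_H(x)=e^{x_1Z_1}e^{x_2Z_2}e^{x_3Z_3}$. The structure constants of this basis are bounded uniformly in $H$. Hence each partial derivative of order at most $3$ of $x\mapsto F(gb_H(x))$ is a combination, with bounded coefficients, of the values $(Z_{i_1}\cdots Z_{i_r}F)(gb_H(x))$ with $r\le3$.

Applying $Z$ to $F$ amounts to applying $\nn(-v)Z\nn(v)$ to $\Phi$ under the integral sign. For $Z=Z_1,Z_2,Z_3$ this operator is
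\[ E,\qquad\frac{D+vE}H,\qquad\frac{\bar E-2vD-v^2E}{H^2}. \]
All the values above are therefore $O(F^*(gb_H(x)))$. The lemma follows from the inequality $|\phi(0)|\le\sum_{I\subset\{1,2,3\}}\int_{[0,1]^3}|\partial_I\phi|$.
\end{proof}

\begin{lemma}\label{lem_moment}
Put $\eta=24\kappa$, so that $\eta=\half$ if $Q$ is cube-free and $\eta=\frac1{30}$ otherwise. For $V\ge1$ and $|c_v|\le1$,
\[ \sum_{m\,(Q)}\Big|\sum_{1\le v\le V}c_v\chi(m+v)\Big|^{12}\ll QV^6+Q^{1-\eta+\eps}V^{12}. \]
\end{lemma}

\begin{proof}
The left side is at most $\sum_{\mathbf v}|\mathcal C(\mathbf v)|$, where
\[ \mathcal C(\mathbf v)=\sum_{m\,(Q)}\prod_{j=1}^6\chi(m+v_j)\bar\chi(m+v_{j+6}). \]
Tuples in which every value is repeated contribute $O(QV^6)$. For any other tuple there is an $i$ with $\Delta=\prod_{j\ne i}(v_j-v_i)\ne0$. The sum $\mathcal C(\mathbf v)$ factors into sums $\mathcal C_p$ over the prime powers $p^r\,\|\,Q$. We claim that
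\begin{equation}\label{eq_local}
|\mathcal C_p|\le12\,p^{r(1-\eta)}(\Delta,p^r).
\end{equation}

For $r=1$ this is trivial if $p\mid\Delta$. If $p\nmid\Delta$, the root $-v_i$ occurs only once mod $p$, and Weil's bound \cite[Theorem 11.23]{IK} gives $|\mathcal C_p|\le11\sqrt p$.

Let $r\ge2$ and $l=\lfloor r/2\rfloor\ge r/3$. The local character is primitive, so it maps $1+p^{r-l}y$ to $e(by/p^l)$ for some $b$ prime to $p$. Replace $m$ by $m+p^{r-l}y$ and average over $y$. The only $m$ that survive satisfy
\[ P(m):=\sum_j\pm\prod_{j'\ne j}(m+v_{j'})\equiv0\pmod{p^l}, \]
where the sign is $+$ for $j\le6$ and $-$ otherwise. The polynomial $P$ has degree at most $10$, and $P(-v_i)=\pm\Delta$. So the largest power $p^\nu$ dividing all its coefficients divides $\Delta$. If $\nu\ge l$, then \eqref{eq_local} is trivial.

If $\nu<l$, factor $p^{-\nu}P$ over $\overline{\mathbb Q}_p$ into a unit and linear forms of Gauss norm $1$. At a surviving $m$, one of these forms has $p$-adic absolute value at most $p^{-(l-\nu)/10}<1$. This confines $m$ to one of ten discs of that radius. The surviving proportion is thus at most $10\min(p^{-1},p^{-(l-\nu)/10})$. The first bound gives \eqref{eq_local} for $r=2$, and the second gives it for $r\ge3$.

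Hence $\mathcal C(\mathbf v)\ll Q^{1-\eta+\eps}\prod_{j\ne i}(v_j-v_i,Q)$. It remains to sum over $\mathbf v$, using $\sum_{1\le d\le V}(d,Q)\ll VQ^\eps$.
\end{proof}

\section{The $Q$-aspect}\label{sec:Q}
The points in \eqref{eq_gauss} lie on a horocycle at spacing $N/Q$. We show that $\chi$ oscillates against $\Phi$ along them, provided that the spacing is not too large.

\begin{proposition}\label{prop_Q}
For all $N\ge1$ and $\alpha\in\R$,
\[ S_\chi(N,\alpha)\ll Q^{\half-\kappa+\eps}\,T^{\half}\Big(1+\frac NQ\Big)^{\frac14}. \]
\end{proposition}

\begin{proof}
Put $h=N/Q$. By \eqref{eq_gauss}, \eqref{eq_horo} and $\|K_t\|_1\ll T^{\half}$, it suffices to prove
\begin{equation}\label{eq_Sigma}
\Sigma:=\sum_{m\,(Q)}\bar\chi(m)\Phi(g_0\nn(mh))\ll Q^{1-\kappa+\eps}(1+h)^{\frac14}
\end{equation}
for $g_0=\nn(\beta)\aaa(1/N)$, uniformly in $\beta$. The summand has period $Q$. Set
\[ V=\lceil Q^{\eta/6}\rceil,\qquad H=V(1+h),\qquad F_m(g)=\sum_{v=1}^V\bar\chi(m+v)\Phi(g\nn(vh)). \]
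Then $V\Sigma=\sum_{m\,(Q)}F_m(g_0\nn(mh))$. We claim that, for every $g$,
\begin{equation}\label{eq_sup}
|F_m(g)|^{12}\ll1+Q^\eps H^3\int_XF_m^*(x)^{12}\,dx.
\end{equation}

If all the points $g\nn(vh)$ have height greater than $Q^\eps$, then $F_m(g)\ll1$ by \eqref{eq_decay}. Otherwise choose $g_1=g\nn(v_0h)$ of height at most $Q^\eps$. We have $F_m(g)=F(g_1)$, where $F(x)=F_m(x\nn(-v_0h))$ is given by a translated measure. As $v_0h\le H$, the binomial theorem gives $F^*(x)\ll F_m^*(x\nn(-v_0h))$. By lemma \ref{lem_sobolev} and H\"older's inequality,
\[ |F(g_1)|^{12}\ll H^3\int_{B_H}F^*(g_1b)^{12}\,db. \]
The sets $B_H$ are uniformly bounded. By lemma \ref{lem_lattice} with $\rho\asymp1$, the map $b\mapsto\Gamma g_1b$ is therefore at most $O(Q^\eps)$-to-one on $B_H$. The measure on $X$ is right invariant, so \eqref{eq_sup} follows.

For fixed $x$, each term of $F_m^*(x)$ has the form $|\sum_vc_v\bar\chi(m+v)|$, with bounded coefficients $c_v$ that do not depend on $m$. Lemma \ref{lem_moment} and our choice of $V$ give
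\[ \sum_{m\,(Q)}\sup_g|F_m(g)|^{12}\ll Q^{1+\eps}H^3V^6. \]
By H\"older's inequality,
\[ \Sigma\ll V^{-1}Q^{1+\eps}(H^3V^6)^{\frac1{12}}=Q^{1+\eps}V^{-\frac14}(1+h)^{\frac14}. \]
Since $V\ge Q^{4\kappa}$, this is \eqref{eq_Sigma}.
\end{proof}

\section{The $t$-aspect, setting up the integrals}\label{sec:setup}
For bounded $t$, the propositions of the next section follow from \eqref{eq_gauss} and \eqref{eq_trivial}. So let $|t|$ be large. Replacing $f(z)$ by $\overline{f(-\bar z)}$, a cusp form on the reflected group, we may assume that $t=-2\pi\tau$ with $\tau>0$. Choose a parameter $U$ with
\[ \tau^{\frac13}\le U\le\tau^{\half-\eps},\qquad\text{and put}\qquad R=\tau/U^2. \]

Call $\gamma=\mat abcd\in G$ \emph{admissible} if
\begin{equation}\label{eq_adm}
|b|+U^{-1}\asymp|c|+U^{-1}\ll R,\qquad\|\gamma\|\ll1+|c|.
\end{equation}
The implied constants here are fixed and sufficiently large; the counts in section \ref{sec:count} hold for any such choice. Our aim in this section is the following reduction.

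\begin{proposition}\label{prop_reduce}
Let $\alpha_1,\dots,\alpha_J\in\R$. Put $g_j=\nn(\alpha_j)\aaa(\tau/N)$ and $Y=\min_j\hgt(g_j)$. Then
\[ \Big(\sum_{j\le J}|S(N,\alpha_j)|\Big)^2\ll J^2+T^\eps U^2\min\Big(1,\frac RY\Big)\mathcal P,\qquad
\mathcal P=\sum_{j,j'}\sum_{\substack{\gamma\in g_{j'}^{-1}\Gamma g_j\\ \text{admissible}}}\frac1{1+U|c|}. \]
\end{proposition}

\subsection{Localizing the frequency}
Fix a smooth function $\phi$, supported in $[-1,1]$ and equal to $1$ near $0$. Define
\[ \Psi(g)=\int_\R\Phi(g\nn(v))K(v)\,dv,\qquad K(v)=\int_0^\infty\frac{\phi(U\log\xi)}{W(\xi)}e(-\xi v)\,d\xi. \]
By \eqref{eq_fourier},
\[ \Psi(\nn(x)\aaa(y))=\sum_{n\ge1}A(n)n^{-\half}\phi(U\log ny)e(nx). \]
Let $\Psi^*$ be the majorant of lemma \ref{lem_sobolev}, taken with $H=U$.

\begin{lemma}\label{lem_arc}
With $x_j(y)=g_j\aaa(y)\nn(1)\aaa(1/\tau)$, we have
\[ S(N,\alpha_j)\ll1+\tau^{\half}\int_{1/2}^2|\Psi(x_j(y))|\,dy. \]
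\end{lemma}

\begin{proof}
We have $x_j(y)=\nn(\alpha_j+\tau y/N)\aaa(y/N)$. Insert the Fourier expansion of $\Psi$ in
\[ \tau^{\half}e(-\tau-\tfrac18)\int_0^\infty\Psi(x_j(y))\,y^{it}\,\omega(1/y)\,\frac{dy}y, \]
and substitute $ny/N=e^z$. The result is $S(N,\alpha_j)$ with $\omega$ replaced by
\[ \omega_1(x)=\tau^{\half}e(-\tau-\tfrac18)\int_\R\phi(Uz)\,e\big(\tau(e^z-z)\big)\,\omega(xe^{-z})\,dz. \]
This function is supported in $[\frac18,8]$. Replacing $\phi(Uz)$ by $\phi(z)$ causes a negligible error, because each integration by parts in $|z|\gg U^{-1}$ gains $U^2/\tau\le\tau^{-2\eps}$. Stationary phase at $z=0$ then gives $\omega_1=\omega+O(\tau^{-1})$, and likewise for the derivatives in $x$. The difference $\omega_1-\omega$ contributes $O(1)$ by \eqref{eq_trivial}.
\end{proof}

\begin{lemma}\label{lem_L2}
For $Z>0$ let $\mathcal E(Z)=\{x\in X:\hgt(x\aaa(U^2))\ge Z\}$. Then
\[ \int_{\mathcal E(Z)}\Psi^*(x)^2\,dx\ll T^\eps U^{-1}\min(1,Z^{-1}). \]
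\end{lemma}

\begin{proof}
We first show that, for every $g$,
\begin{equation}\label{eq_localL2}
\int_1^2\Psi^*(g\aaa(y))^2\,dy\ll T^\eps U^{-1}.
\end{equation}
Put $K_j(v)=(v/U)^jK(v)$. Then $K_j(v)\ll_BU^{-1}(1+|v|/U)^{-B}$. Its transform $\widehat K_j(\xi)=\int K_j(v)e(\xi v)\,dv$ is bounded and supported in $|\log\xi|\le U^{-1}$.

Since $\aaa(y)\nn(v)=\nn(yv)\aaa(y)$, each term of $\Psi^*(g\aaa(y))$ equals $|I(y,y)|$, where
\[ I(y,z)=\int(\mathcal D\Phi)(g\nn(yv)\aaa(z))K_j(v)\,dv. \]
We have $|I(y,y)|^2\ll\int_1^2(|I(y,z)|^2+|\partial_zI(y,z)|^2)\,dz$. By \eqref{eq_decay}, it is thus enough to show that
\[ \int_1^2\Big|\int\varphi(yv)K_j(v)\,dv\Big|^2dy\ll T^\eps U^{-1} \]
for every bounded function $\varphi$.

We may truncate $\varphi$ to $|v|\le UT^\eps$ with negligible error. Write $\varphi(v)=\int\psi(\xi)e(\xi v)\,d\xi$, so that $\|\psi\|_2^2\ll UT^\eps$. The inner integral is $\int\psi(\xi)\widehat K_j(y\xi)\,d\xi$. By Cauchy's inequality its square is
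\[ \ll U^{-1}\int_{|\log y\xi|\le1/U}|\psi(\xi)|^2\,d\xi. \]
Integrating over $y$ gives $O(U^{-2}\|\psi\|_2^2)$, which proves \eqref{eq_localL2}.

For $1\le y\le2$, right invariance and \eqref{eq_height} give
\[ \int_{\mathcal E(Z)}\Psi^*(x)^2\,dx\le\int_{\mathcal E(Z/3)}\Psi^*(x\aaa(y))^2\,dx. \]
Average over $y$, and use $\operatorname{vol}\mathcal E(Z/3)\ll\min(1,Z^{-1})$.
\end{proof}

\subsection{Close returns}
For $\gamma\in G$, let $M(\gamma)$ be the area of the set of $(y,y')\in[\half,2]^2$ such that
\begin{equation}\label{eq_return}
\nn(-1)\aaa(y')^{-1}\gamma\,\aaa(y)\nn(1)\in\aaa(1/\tau)\,B_UB_U^{-1}\,\aaa(\tau).
\end{equation}

\begin{lemma}\label{lem_return}
We have $M(\gamma)=0$ unless $\gamma$ is admissible. In all cases,
\[ M(\gamma)\ll\tau^{-1}(1+U|c|)^{-1}. \]
\end{lemma}

\begin{proof}
Put $a_1=a\sqrt{y/y'}$, $b_1=b/\sqrt{yy'}$, $c_1=c\sqrt{yy'}$ and $d_1=d\sqrt{y'/y}$. Multiplying out, we see that \eqref{eq_return} implies
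\[ \begin{pmatrix}a_1-c_1&a_1+b_1-c_1-d_1\\c_1&c_1+d_1\end{pmatrix}
=\begin{pmatrix}1+O(U^{-1})&O(\tau^{-1})\\O(R)&1+O(U^{-1})\end{pmatrix}. \]
Hence $a_1+b_1=1+O(U^{-1})$ and $b_1+c_1\ll U^{-1}$, and \eqref{eq_adm} follows.

The quotient and the product of $a_1+b_1$ and $c_1+d_1$ give, respectively,
\[ y'=\frac{ay+b}{cy+d}+O(\tau^{-1}),\qquad P(y):=acy^2+2bcy+bd\ll U^{-1}. \]
The first relation shows that $M(\gamma)\ll\tau^{-1}$.

Now let $U|c|$ exceed a large constant. Then $b_1+c_1\ll U^{-1}$ shows that the discriminant $-4bc$ of $P$ is positive and of size $c^2$. A real polynomial of degree at most $2$ with discriminant $\Delta>0$ is, in absolute value, at least $\half\sqrt\Delta$ times the distance to its nearest root. So the second relation confines $y$ to a set of length $O(1/(U|c|))$.
\end{proof}

\subsection{Proof of proposition \ref{prop_reduce}}
Define a function on $X$ by
\[ \mathcal N(x)=\sum_j\int_{1/2}^2\sum_{\gamma\in\Gamma}1_{B_U}\big(x_j(y)^{-1}\gamma x\big)\,dy. \]
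Lemmas \ref{lem_arc} and \ref{lem_sobolev} give
\[ \sum_j|S(N,\alpha_j)|\ll J+\tau^{\half}U^3\int_X\Psi^*(x)\mathcal N(x)\,dx. \]
For $b\in B_U$ we have
\[ x_j(y)\,b\,\aaa(U^2)=g_j\cdot\aaa(y)\nn(1)\cdot\aaa(1/R)\cdot\aaa(U^{-2})b\,\aaa(U^2). \]
The second and fourth factors are bounded. By \eqref{eq_height}, $\mathcal N$ is therefore supported in $\mathcal E(Z)$ for some $Z\asymp Y/R$. Unfolding and applying lemma \ref{lem_return}, we find
\[ \int_X\mathcal N(x)^2\,dx\le\operatorname{vol}(B_U)\sum_{j,j'}\sum_{\gamma\in g_{j'}^{-1}\Gamma g_j}M(\gamma)\ll U^{-3}\tau^{-1}\mathcal P. \]
The proposition now follows from Cauchy's inequality and lemma \ref{lem_L2}. \qed

\section{The $t$-aspect, counting returns}\label{sec:count}
\subsection{The case of one arc}
We first prove the Weyl bound for every additive twist and every length.

\begin{proposition}\label{prop_one}
For all $N\ge1$ and $\alpha\in\R$,
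\[ S(N,\alpha)\ll T^{\frac13+\eps},\qquad S_\chi(N,\alpha)\ll Q^{\half}T^{\frac13+\eps}. \]
\end{proposition}

\begin{proof}
Apply proposition \ref{prop_reduce} with $J=1$. Split the admissible $\gamma$ according to the dyadic size $\rho$ of $|c|+U^{-1}$, so that $U^{-1}\ll\rho\ll R$. By lemma \ref{lem_lattice},
\[ \mathcal P\ll\sum_\rho\frac{1+\rho^2+\rho Y}{U\rho}\ll1+\frac{R+Y\log T}U. \]
The factor $\min(1,R/Y)$ absorbs the term containing $Y$, and we obtain
\[ |S(N,\alpha)|^2\ll T^\eps(U^2+UR)=T^\eps\Big(U^2+\frac\tau U\Big). \]
Take $U=\tau^{1/3}$. The second bound follows from \eqref{eq_gauss}.
\end{proof}

\subsection{The case of $Q$ arcs}
Treating the arcs together allows a larger $U$.

\begin{proposition}\label{prop_all}
For $1\le N\le2QT$ and $\alpha\in\R$,
\begin{equation}\label{eq_all}
S_\chi(N,\alpha)\ll T^\eps\Big((QT)^{\frac13}+Q^{\half}T^{\frac14}\Big).
\end{equation}
\end{proposition}

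We state the required count separately, as it is used again below.

\begin{lemma}\label{lem_count}
Let $g_m=\nn(\alpha+m/Q)\aaa(\ell)$ for $1\le m\le Q$, where $Q\ell\gg1$. Then
\[ \mathcal P\ll Q+Q^2(\ell+R\log T)\,U^{-1}. \]
\end{lemma}

\begin{proof}
We count the admissible matrices $g_{m'}^{-1}\gamma_0g_m$ with $\gamma_0=\mat{a_0}{b_0}{c_0}{d_0}\in\Gamma$. Note that $\nn(1)g_m=g_{m+Q}$.

If $c_0=0$, the matrices that occur are $\pm\nn((m-m')/(Q\ell))$ with $1\le m\le Q$ and $m'\in\Z$. Admissibility requires $m-m'\ll Q\ell/U$. These terms contribute $O(Q+Q^2\ell/U)$.

If $c_0\ne0$, we may let $\gamma_0$ run, up to sign, over representatives for $\Gamma_\infty\backslash\Gamma/\Gamma_\infty$, and let $m,m'$ run over $\Z$. The lower row of $g_{m'}^{-1}\gamma_0g_m$ is
\[ \big(c_0\ell,\ c_0(\alpha+m/Q)+d_0\big). \]
Suppose that $\rho<|c_0|\ell\le2\rho$, where $\rho\ll R$. By \eqref{eq_double} there are $O(\rho^2/\ell^2)$ choices for $\gamma_0$. The lower right entry must be $O(1+\rho)$, which leaves $O(Q\ell(1+\rho^{-1}))$ values of $m$.

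Both rows of an admissible matrix have size $\asymp1+\rho$, by \eqref{eq_adm} and the determinant condition. Increasing $m'$ by $j$ subtracts $j/(Q\ell)$ times the lower row from the upper row. So there are $O(Q\ell)$ values of $m'$. In total, the terms with $c_0\ne0$ contribute
\[ \ll\sum_{\substack{\rho\ll R\\\text{dyadic}}}\frac{Q^2\rho(1+\rho)}{1+U\rho}\ll\frac{Q^2R\log T}U.\qedhere \]
\end{proof}

\begin{proof}[Proof of proposition \ref{prop_all}]
Apply proposition \ref{prop_reduce} to the points $\alpha+m/Q$, and lemma \ref{lem_count} with $\ell=\tau/N\gg Q^{-1}$. Since $Y\ge\ell$, we have $\ell\min(1,R/Y)\le R$. By \eqref{eq_gauss},
\begin{equation}\label{eq_opt}
|S_\chi(N,\alpha)|^2\ll T^\eps\Big(U^2+\frac{Q\tau}U\Big).
\end{equation}
Choose $U=\min\big((Q\tau)^{\frac13},\tau^{\half-\eps}\big)$.
\end{proof}

\subsection{Subgroups of the modular group}
When the points $m/Q$ are cusps of a modular subgroup, long sums reduce to the same count.

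\begin{proposition}\label{prop_mod}
For $\Gamma$ as in Theorem \ref{thm_line} and $\alpha=0$, the bound \eqref{eq_all} holds for all $N\ge1$.
\end{proposition}

\begin{proof}
We have $\aaa(w)\Gamma\aaa(w)^{-1}\subset\SL_2(\Z)$, where the integer $w$ is the original width of the cusp. We may assume that $\ell=\tau/N\le Q^{-1}$.

Only the $m$ prime to $Q$ occur in \eqref{eq_gauss}. Write $wm/Q=m_1/Q_1$ in lowest terms. Then $Q_1=Q/(w,Q)$, and each class $m_1$ mod $Q_1$ arises $O(1)$ times. Choose $\gamma_m=\mat{m_1}*{Q_1}{\bar m_1}\in\SL_2(\Z)$. Direct multiplication gives
\begin{equation}\label{eq_flip}
\aaa(w)\nn\Big(\frac mQ\Big)\aaa(\ell)=\gamma_m\,\nn\Big(-\frac{\bar m_1}{Q_1}\Big)\aaa(\ell^*)\mat01{-1}0,\qquad
\ell^*=\frac1{wQ_1^2\ell}.
\end{equation}
In particular $Y\gg\ell^*$, and $Q_1\ell^*\gg1$.

Conjugation by $\mat01{-1}0$ sends $\mat abcd$ to $\mat d{-c}{-b}a$. Up to constants, this preserves both \eqref{eq_adm} and the weight $(1+U|c|)^{-1}$. Enlarging the group only increases $\mathcal P$. So lemma \ref{lem_count}, applied to $\SL_2(\Z)$ with $Q_1$ and $\ell^*$, gives
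\[ \mathcal P\ll Q+Q^2(\ell^*+R\log T)\,U^{-1}. \]
This yields \eqref{eq_opt} as before.
\end{proof}

\section{Proofs of Theorems \ref{thm_main}, \ref{thm_sums} and \ref{thm_line}}
Put
\[ N_1=Q^{1-\frac\kappa3}T^{\frac23},\qquad N_2=2Q\max(T,Q^{2\kappa}). \]
We first combine the two aspects into the bound
\begin{equation}\label{eq_hybrid}
S_\chi(N,\alpha)\ll(QT)^\eps Q^{\half-\frac\kappa6}T^{\frac13}=(QT)^\eps N_1^{\half}\qquad(N\le N_2).
\end{equation}
If $T\ge Q^{2\kappa}$, this follows from proposition \ref{prop_all}, since $T^{-1/12}\le Q^{-\kappa/6}$. If $T<Q^{2\kappa}$, it follows from proposition \ref{prop_Q}, since $T^{1/6}(1+N/Q)^{1/4}\ll Q^{5\kappa/6}$.

Fix a smooth $\omega_0$, supported in $[\half,2]$, such that $\sum_N\omega_0(n/N)=1$ for $n\ge1$. Here and below $N$ runs over $1,2,4,\dots$.

\subsection{Proof of Theorem \ref{thm_main}}
With $\omega(\xi)=\xi^{\half-\sigma}\omega_0(\xi)$ we have
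\begin{equation}\label{eq_dyadic}
L(s,f_\chi)=\sum_NN^{\half-s}S_\chi(N,0).
\end{equation}
This is clear for $\sigma>1$. Each term is entire in $s$, and by \eqref{eq_gauss} and \eqref{eq_trivial} the series converges locally uniformly for $\sigma>\half$.

For $N\le N_2$, we use \eqref{eq_trivial} and \eqref{eq_hybrid}. These terms contribute
\[ \ll(QT)^\eps\sum_NN^{\half-\sigma}\min(N,N_1)^{\half}\ll(QT)^\eps\big(QT^{\frac23}\big)^{1-\sigma}Q^{-\frac\kappa3(1-\sigma)}. \]
For $N>N_2$, we use proposition \ref{prop_one}. Since $N_2\ge Q^{1+\frac{2\kappa}3}T^{\frac23}$, these terms contribute
\[ \ll N_2^{\half-\sigma}Q^{\half}T^{\frac13+\eps}\ll T^\eps\big(QT^{\frac23}\big)^{1-\sigma}Q^{-\frac\kappa3(2\sigma-1)}. \]
Adding the two contributions proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm_sums}}
Insert the partition of unity; only $N\le2x$ is needed. Detect the condition $n\le x$ by $\int_0^1e(n\beta)\sum_{1\le j\le x}e(-j\beta)\,d\beta$. With $\omega(\xi)=\xi^{\half}\omega_0(\xi)$, the sum in the theorem is
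\[ \ll(\log2x)\sum_{N\le2x}N^{\half}\sup_\beta|S_\chi(N,\beta)|. \]
Now apply propositions \ref{prop_Q} and \ref{prop_all}. The last assertion follows from \eqref{eq_hybrid}. \qed

\subsection{Proof of Theorem \ref{thm_line}}
Let $(m,Q)=1$. By \eqref{eq_flip} with $\ell=1/N$, and by \eqref{eq_height}, the point $\nn(m/Q)\aaa(1/N)\nn(u)$ has height $\gg NQ^{-2}(1+u^2)^{-1}$. Integration by parts gives $K_t(u)\ll_B(1+|u|/T)^{-B}$. So \eqref{eq_decay} and \eqref{eq_horo} yield
\[ S(N,m/Q)\ll_BT\Big(\frac{Q^2T^2}N\Big)^B\qquad\text{for every }B\ge0. \]
The series \eqref{eq_dyadic} thus converges locally uniformly in the whole plane. On $\sigma=\half$, the terms with $N>(QT)^3$ contribute $O(1)$. Proposition \ref{prop_mod} bounds each of the remaining $O(\log2QT)$ terms, and the theorem follows. \qed

\end{document}
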